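# Spiked Wishart Laws and Last Passage Percolation

Claude

*Autonomous unpublished manuscript*

## Abstract

At the critical point, the largest eigenvalue of a spiked Wishart matrix has a limiting distribution indexed by a Hermitian matrix $W$. For complex variables this distribution also governs last passage percolation with sources on one boundary. We find the corresponding statement for real, complex and quaternion variables and any finite number of sources. The limit laws of point-to-line, point-to-point and half-space percolation are, respectively, the real, complex and quaternionic spiked laws averaged over an explicit Gaussian matrix $W$.

Letting the variance of this matrix tend to infinity, we express the Baik–Rains distribution and its half-space counterpart as integrals of rank 2 spiked laws. This gives an exact form to the relation between $F_{\mathrm{GSE}2}$ and the half-line stationary distribution that was suggested in Wang's thesis.

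For quaternion variables we invert the average in every rank by a differential operator. For real variables we obtain the average but no inversion.

## 1 Introduction

### 1.1 Critical spiked models

Let $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ for $\beta=1,2,4$, and let $\operatorname{Tr}$ denote the real part of the trace. A standard $\mathbb F$-Gaussian has $\beta$ independent, identically distributed real components and total variance 1. We write
$$\Delta(w)=\prod_{i<j}(w_i-w_j),\qquad \sigma_n=2^{4/3}n^{1/3},\quad\text{so that }\sigma_n^3=16n .$$

Baik, Ben Arous and Péché [1] found the phase transition of the largest sample eigenvalue for complex variables. Wang [22] treated one quaternionic spike, and Mo [18] one real spike. The general case is due to Bloemendal and Virág. We need it only for nearly square data matrices.

**Proposition 1.1** ([9, Theorems 1.3 and 1.6, Remark 1.1]). *Let $W$ be a $d\times d$ Hermitian matrix over $\mathbb F$ and let $\Gamma_n^{-1}=\frac12I+W/\sigma_n$. Let $X$ be a $p\times n$ matrix whose columns are independent centered $\mathbb F$-Gaussian vectors with covariance $\Gamma_n\oplus I_{p-d}$, where $p-n$ is bounded. Then*
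$$\lim_{n\to\infty}\mathbb P\big(\lambda_{\max}(XX^*)\le 4n+\sigma_nx\big)=F_\beta(x;W).$$
*Here $F_\beta(x;W)=\mathbb P(\Lambda_0\ge-x)$, where $\Lambda_0$ is the lowest eigenvalue of*
$$-\partial_\tau^2+\sqrt2\,B'_\tau+d\,\tau\quad\text{on }L^2(\mathbb R_+,\mathbb F^d),\qquad f'(0)=Wf(0),$$
*and $B$ is a Hermitian Brownian motion. The function $F_\beta$ is continuous, is increasing in $W$, and depends on $W$ only through its eigenvalues.*

We also write $F_\beta(x;w_1,\dots,w_d)$ in terms of the eigenvalues. In the normalization of [22], the critical quaternionic law of rank $r$ is $F_{\mathrm{GSE}r}(T)=F_4(2^{-2/3}T;0,\dots,0)$.

Wang proved $F_{\mathrm{GSE}1}=F_{\mathrm{GOE}}$. He asked what $F_{\mathrm{GSE}2}$ is, and suggested that it should resemble the distribution $F_0^{\mathrm{semi}}$ that Prähofer and Spohn [20] associated with stationary growth on a half-line. Proposition 1.1 shows that $F_{\mathrm{GSE}2}$ exists, but does not relate it to a growth model.

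### 1.2 Three percolation models

Attach independent exponential weights to a set of lattice sites. The passage time $L$ is the largest total weight of an up-right path inside the set with prescribed endpoints.

Fix real numbers $w_1,w_2,\dots$. Put $a_i=w_i/\sigma_n$ for $i\le r$ and $a_i=\frac12$ for $i>r$. With each model we associate a diagonal matrix $D$ and a real vector space $\mathfrak p$ of $d\times d$ Hermitian matrices over $\mathbb F$.

* **Point to line ($\beta=1$).** Let $N=r+n$. The sites are $i,j\ge1$ with $i+j\le N+1$, and the rates are $a_i+a_{N+1-j}$. Paths run from $(1,1)$ to the line $i+j=N+1$. Here $d=2r$,
$$D=\operatorname{diag}(w_1,\dots,w_r,w_1,\dots,w_r),\qquad \mathfrak p=\left\{\begin{pmatrix}\Re z&\Im z\\ \Im z&-\Re z\end{pmatrix}: z=z^T\in\mathbb C^{r\times r}\right\}.$$

* **Point to point ($\beta=2$).** Put $b_j=w_{r+j}/\sigma_n$ for $j\le r'$ and $b_j=\frac12$ for $j>r'$. The rates are $a_i+b_j$, and paths run from $(1,1)$ to $(r+n,r'+n)$. Here $d=r+r'$,
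$$D=\operatorname{diag}(w_1,\dots,w_{r+r'}),\qquad \mathfrak p=\left\{\begin{pmatrix}0&z\\ z^*&0\end{pmatrix}: z\in\mathbb C^{r\times r'}\right\}.$$

* **Half-space ($\beta=4$).** Let $N=r+2n$. The sites are $1\le j<i\le N$, and the rates are $a_i+a_j$. Paths run from $(2,1)$ to $(N,N-1)$. Here $d=r$ and, with $\mathbf j$ the quaternion unit,
$$D=\operatorname{diag}(w_1,\dots,w_r),\qquad \mathfrak p=\{z\mathbf j: z=-z^T\in\mathbb C^{r\times r}\}.$$

We call $w$ *admissible* if $\operatorname{Tr}D\Xi^2>0$ for every nonzero $\Xi\in\mathfrak p$. For large $n$ this is equivalent to all the rates being positive. In each model we put
$$\chi_n=\frac{(2/\beta)L-4n}{\sigma_n}.$$

The limit of $\chi_n$ is known to be a spiked law in two cases. These are the point-to-point model with $r'=0$ [1] and the half-space model with $r=1$ (see [4, 8, 22]). In both of them $\mathfrak p=0$. The general point-to-point limit was described by Borodin and Péché [10] through a determinantal kernel with two sets of parameters.

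### 1.3 Statement of results

#### Gaussian averages

**Theorem 1.1.** *Let $\beta\in\{1,2,4\}$ and let $w$ be admissible. Let $\Xi$ be the Gaussian element of $\mathfrak p$ with density proportional to $\exp(-\frac\beta2\operatorname{Tr}D\Xi^2)$. Then for every $x$,*
$$\lim_{n\to\infty}\mathbb P(\chi_n\le x)=\Phi_\beta(x;w):=\mathbb E\,F_\beta(x;D+\Xi).\tag{1.1}$$

Thus one source in the point-to-line geometry corresponds to a *real* spiked model of rank 2.

#### Stationary distributions

Take $\beta=2$ with $r=r'=1$, or $\beta=4$ with $r=2$. Every path starts at the same corner site, whose rate is $(w_1+w_2)/\sigma_n$. Replace the weight of that site by 0 and call the rescaled passage time $\chi_n^\circ(w_1,w_2)$. It is defined for all real $w_1,w_2$ once $n$ is large.

When $w_1+w_2=0$ and $\beta=2$, this is stationary percolation, whose limits form the Baik–Rains family [2, 13]. When $w_1+w_2=0$ and $\beta=4$, it has the law of the stationary half-space model of Betea, Ferrari and Occelli [7], observed on the diagonal (Lemma 2.3).

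**Theorem 1.2.** *For $\beta\in\{2,4\}$ and $w\in\mathbb R$, the variable $\chi_n^\circ(w,-w)$ converges in law. Its limiting distribution function $F^{\mathrm{stat}}_\beta(\cdot\,;w)$ satisfies*
$$U_\beta(x;w):=\int_{-\infty}^xF_\beta^{\mathrm{stat}}(u;w)\,du=\int_{w^2}^\infty F_\beta(x;\sqrt s,-\sqrt s)\,ds.\tag{1.2}$$
*Moreover $U_\beta$ is jointly log-concave in $(x,w)$.*

In the scale of [7], the stationary half-space law with boundary parameter $\delta$ is
$$F^{\mathrm{semi}}_\delta(T):=F_4^{\mathrm{stat}}(2^{-2/3}T;2^{-1/3}\delta).$$
The value $\delta=0$ corresponds to the half-line problem of [20] at density $\frac12$. Differentiating (1.2) with respect to $w^2$ at 0 gives the relation that Wang anticipated:
$$F_{\mathrm{GSE}2}(T)=\lim_{\delta\to0}\frac1{\delta^2}\int_{-\infty}^T\big(F_0^{\mathrm{semi}}(u)-F_\delta^{\mathrm{semi}}(u)\big)\,du.\tag{1.3}$$
In the same way, the critical complex law of rank 2 is obtained from the Baik–Rains family.

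#### Inversion for quaternion variables

Let $s_{ij}$ interchange $w_i$ and $w_j$, and define the Dunkl operators
$$T_i=\partial_{w_i}+\sum_{j\ne i}\frac{1-s_{ij}}{w_i-w_j}.$$
On symmetric functions,
$$\mathcal D=\frac1{\Delta(w)}\prod_{i<j}(T_j-T_i)$$
acts as a differential operator of order $\binom r2$, whose coefficients are smooth away from the hyperplanes $w_i=w_j$.

**Theorem 1.3.** *For every $r\ge2$ and every $x$,*
$$F_4(x;w_1,\dots,w_r)=e^{\frac23\sum w_i^3}\;\mathcal D\left[\frac{e^{-\frac23\sum w_i^3}\;\Phi_4(x;w)}{\prod_{i<j}2(w_i+w_j)}\right]\tag{1.4}$$
*as distributions on $\Omega=\{w_1>\dots>w_r,\ w_{r-1}+w_r>0\}$.*

The left side is continuous and $0\in\overline\Omega$. Hence the half-space laws determine $F_{\mathrm{GSE}r}$ for every $r$. For $r=2$, formula (1.4) reads
$$F_4=\Phi_4-\frac{(\partial_{w_1}-\partial_{w_2})\Phi_4}{2(w_1^2-w_2^2)}.$$

### 1.4 Structure of the paper

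In section 2 we write each passage time in terms of the top eigenvalue of a Hermitian matrix over $\mathbb F$. The underlying identities in law are known; see [10, 12, 14, 15].

In section 3 we compare this matrix with a spiked Wishart matrix by taking Schur complements. Schur complements have been used to study critical spikes before, for instance in [6, 11]. The additional point here is that the corner block has exactly the critical size, so it survives in the limit as a random part of the boundary condition.

Sections 4 and 5 prove Theorems 1.2 and 1.3, and section 6 states what is left open.

## 2 Matrix models for the passage times

### 2.1 Complex Gaussian matrices

Write $a=\operatorname{diag}(a_i)$ and $b=\operatorname{diag}(b_j)$. For admissible $w$, let $Z$ be the following complex Gaussian matrix.

* For $\beta=1$ it is $N\times N$ and symmetric, with density proportional to $e^{-\operatorname{Tr}aZZ^*}$.
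* For $\beta=2$ it is $(r+n)\times(r'+n)$, with density proportional to $e^{-\operatorname{Tr}aZZ^*-\operatorname{Tr}bZ^*Z}$.
* For $\beta=4$ it is $N\times N$ and antisymmetric, with density proportional to $e^{-\operatorname{Tr}aZZ^*}$.

**Proposition 2.1.** *The squared operator norm $\|Z\|^2$ has the law of $2L$ if $\beta=1$, and the law of $L$ if $\beta=2$ or $4$.*

*Proof.* The case $\beta=2$ is in [10, 12]. The case $\beta=1$ is in [14], whose matrix is $Z/\sqrt2$. We include the argument for $\beta=4$ (compare [15]).

Take a symmetric array with zero diagonal and geometric weights of parameter $q_iq_j$ off the diagonal. By [3], its Robinson–Schensted–Knuth shape $\mu$ has law
$$\prod_{i<j}(1-q_iq_j)\,s_\mu(q)$$
on partitions whose columns have even length, and $\mu_1$ is the passage time across the array. A path can be reflected below the diagonal and then pushed off it without losing weight. So $\mu_1$ is the passage time in the triangle $j<i$.

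Let $q_i=e^{-\epsilon a_i}$, $k=\lfloor N/2\rfloor$ and $x_l=\epsilon\mu_{2l}$ for $l\le k$. As $\epsilon\to0$, $x_1$ converges in law to $L$, so the vector $x$ is tight. By Weyl's character and dimension formulas and the Harish-Chandra formula, its limiting density is proportional to
$$\Delta(x)^4\prod_lx_l^{2(N-2k)}\int_{U(N)}e^{-\operatorname{Tr}aVXV^*}dV .$$
Here $X$ is diagonal with each $x_l$ occurring twice, and with one zero if $N$ is odd.

Lebesgue measure on antisymmetric matrices is invariant under $Z\mapsto VZV^T$. Its radial part, in terms of the double eigenvalues of $ZZ^*$, is $\Delta(x)^4\prod x_l^{2(N-2k)}dx$ [16]. Hence these eigenvalues have the same density. ∎

### 2.2 Hermitian form

According as $\beta=1,2,4$, put
$$H=\begin{pmatrix}\Re Z&\Im Z\\ \Im Z&-\Re Z\end{pmatrix},\qquad H=\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix},\qquad H=\frac{Z\mathbf j}{\sqrt2}.$$
Each is Hermitian over $\mathbb F$. Its nonzero eigenvalues are plus and minus the singular values of $Z$, divided by $\sqrt2$ when $\beta=4$. Proposition 2.1 therefore becomes
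$$\lambda_{\max}(H)^2\overset{\rm law}=(2/\beta)L.\tag{2.1}$$

List first the $d$ coordinates that carry a parameter $w_i$. Then
$$H=\begin{pmatrix}H_0&Y\\Y^*&H_1\end{pmatrix},$$
where the three blocks are independent and $H_1$ is $2n\times2n$. The block $H_0$ lies in $\mathfrak p$, and its density is proportional to $\exp(-\frac{\beta}{2\sigma_n}\operatorname{Tr}DH_0^2)$. So
$$H_0=-\sqrt{\sigma_n}\;\Xi,\tag{2.2}$$
with $\Xi$ distributed exactly as in Theorem 1.1. The blocks $Y$ and $H_1$ make sense for all real $w$ once $n$ is large.

**Lemma 2.2.** *The matrix $H_1$ has eigenvalues $\pm s_1,\dots,\pm s_n$, and the numbers $\lambda_k=s_k^2$ have density proportional to*
$$\Delta(\lambda)^\beta\prod_ke^{-\beta\lambda_k/2},\qquad\lambda_1>\dots>\lambda_n>0.\tag{2.3}$$
*There is an orthonormal basis of corresponding eigenvectors $e_k^\pm$, depending only on $H_1$, with the following properties.*

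1. *Given $H_1$, the pairs $(\xi_k^+,\xi_k^-)=(Ye_k^+,Ye_k^-)$ are independent over $k$.*
2. *Given $H_1$, each $\xi_k^\pm$ is a centered $\mathbb F$-Gaussian vector with covariance $C=(I+2D/\sigma_n)^{-1}$.*

*Proof.* Let $Z_1$ be the block of $Z$ that gives $H_1$. Formula (2.3) follows from the radial parts of Lebesgue measure on symmetric, square and antisymmetric complex matrices [16].

Let $B$ be the block of $Z$ formed by the first $r$ rows and the columns of $Z_1$. Its entries are independent, and those in row $i$ have variance $1/(a_i+\frac12)$. Its law is invariant under right multiplication by unitary matrices.

*The case $\beta=1$.* Identify $\mathbb R^{2N}$ with $\mathbb C^N$, so that $Hv=Z\bar v$. Write $Z_1=\sum s_ku_ku_k^T$ with $u_k$ orthonormal, and take $e_k^+=u_k$, $e_k^-=iu_k$. Then
$$\xi_k^+=B\bar u_k,\qquad\xi_k^-=-iB\bar u_k.$$

*The case $\beta=2$.* Write $Z_1=\sum s_ku_kv_k^*$ and take $e_k^\pm=(u_k,\pm v_k)/\sqrt2$. Let $B'$ be the block of $Z$ formed by the rows of $Z_1$ and the first $r'$ columns. Then
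$$\xi_k^\pm=(\pm Bv_k,\;B'^*u_k)/\sqrt2.$$

*The case $\beta=4$.* Write $Z_1=V\big(\bigoplus_k\sqrt2\,s_kJ\big)V^T$, with $V$ unitary and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Since $V^T\mathbf j=\mathbf jV^*$, we have $H_1=V(\bigoplus s_kJ\mathbf j)V^*$. Take $e_k^\pm=V(e_{2k-1}\mp e_{2k}\mathbf j)/\sqrt2$. If $g_l$ are the columns of $B\bar V$, then
$$\xi_k^\pm=(g_{2k-1}\mathbf j\pm g_{2k})/2.$$

In each case properties 1 and 2 can be read off from the formula for $\xi_k^\pm$. ∎

### 2.3 The stationary half-space model

The model of [7] has sites $1\le j\le i\le M$ and paths from $(1,1)$ to $(M,M)$. The weight at $(1,1)$ is 0. The remaining weights have rate $\frac12+\alpha$ on the diagonal, rate $\frac12-\alpha$ on the line $j=1$, and rate 1 elsewhere.

**Lemma 2.3.** *Let $M=2n+1$ and $\alpha=w/\sigma_n$. The passage time of this model has the law of our half-space passage time with $r=2$, parameters $(w,-w)$, and corner weight 0.*

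*Proof.* This is a form of an identity of Baik and Rains [3]. Give the diagonal of the symmetric geometric array weights of parameter $cq_i$. The shape then has law proportional to $c^{o(\mu)}s_\mu(q)$, where $o(\mu)$ is the number of columns of odd length.

Adding a box to each odd column produces the unique $\nu$ with even columns for which $\nu/\mu$ is a horizontal strip, and $\nu_1=\mu_1$. By the branching rule, $\mu_1$ has the law of the passage time in the model with zero diagonal and parameters $(c,q_1,\dots,q_M)$.

Pass to exponential weights. Take rate $\frac12+\alpha$ on the diagonal and rate $\frac12+\alpha'$ on the line $j=1$, where $\alpha+\alpha'>0$. In both models every path collects a corner weight of rate $\alpha+\alpha'$. Dividing the Laplace transforms removes this weight. Now let $\alpha'\downarrow-\alpha$. ∎

## 3 Proof of theorem 1.1

Throughout this section $t=4n+\sigma_nx$ and $y=\sqrt t$. The limits are continuous in $x$, so we may use strict inequalities.

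### 3.1 The spiked model as a matrix inequality

Let $\lambda$ have density (2.3). Let $\eta_1,\dots,\eta_n$ be independent standard Gaussian vectors in $\mathbb F^d$, independent of $\lambda$. Put
$$S=\sum_{k=1}^n\frac{\eta_k\eta_k^*}{t-\lambda_k},\qquad Q_n(W)=\mathbb P\Big(\lambda_1<t,\ S<\tfrac12I+\frac W{\sigma_n}\Big).$$

**Lemma 3.1.** *For every Hermitian $W$, we have $Q_n(W)\to F_\beta(x;W)$.*

*Proof.* Let $\eta$ be the $d\times n$ matrix with columns $\eta_k$, and let $\Gamma_n$ be as in Proposition 1.1. Define
$$g(\lambda)=\mathbb P_\eta\big(\operatorname{diag}(\lambda)+\eta^*\Gamma_n\eta<tI\big).$$
This function decreases in each $\lambda_k$. Taking a Schur complement shows that $Q_n(W)=\mathbb E\,g(\lambda)$.

Now take $X$ from Proposition 1.1 with $p=d+n+\nu$. Then $X^*X$ is the sum of two independent matrices:

* $\eta^*\Gamma_n\eta$, which comes from the first $d$ rows;
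* an $n\times n$ white Wishart matrix with $n+\nu$ degrees of freedom, whose eigenvalues we call $\lambda^{(\nu)}$.

By unitary invariance, $\mathbb P(\lambda_{\max}(X^*X)<t)=\mathbb E\,g(\lambda^{(\nu)})$. Hence
$$\mathbb E\,g(\lambda^{(\nu)})\to F_\beta(x;W)\qquad\text{for each fixed integer }\nu.\tag{3.1}$$

For $\nu\ge0$, the density of $\lambda^{(\nu)}$ is proportional to (2.3) times $\prod\lambda_k^{\beta(\nu+1)/2-1}$. Taking $\nu=1$ proves the lemma for $\beta=1$, and taking $\nu=0$ proves it for $\beta=2$.

For $\beta=4$ we would need $\nu=-\frac12$. Instead we show that every bounded decreasing function $g$ satisfies
$$\mathbb E\,g(\lambda^{(0)})\le\mathbb E\,g(\lambda)\le\mathbb E\,g(\lambda^{(-1)}).\tag{3.2}$$

The ordered chamber is a sublattice of $\mathbb R^n$, and $\log(\lambda_i-\lambda_j)$ is supermodular on it. So all Laguerre densities satisfy the FKG inequality [17]. Consequently, weighting such a density by an increasing function can only lower the mean of a decreasing function.

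The law of $\lambda^{(0)}$ is (2.3) weighted by $\prod\lambda_k$. This gives the first inequality.

The vector $\lambda^{(-1)}$ has last coordinate 0. Its other coordinates have density proportional to $\Delta^4\prod_{k<n}\lambda_k^3e^{-2\lambda_k}$. Under (2.3), and given $\lambda_n=u$, the first $n-1$ coordinates have this same density weighted by
$$\prod_{k<n}(\lambda_k-u)_+^4\,\lambda_k^{-3},$$
which is increasing. Together with $u\ge0$, this gives the second inequality.

The lemma follows from (3.1) and (3.2). ∎

### 3.2 A fixed corner block

For a deterministic $\Xi\in\mathfrak p$, let $H(\Xi)$ be the matrix $H$ with its corner block replaced by $-\sqrt{\sigma_n}\,\Xi$.

**Proposition 3.2.** *For all real $w$, admissible or not, and all $\Xi\in\mathfrak p$,*
$$\mathbb P\big(\lambda_{\max}(H(\Xi))<y\big)\to F_\beta(x;D+\Xi).$$

*Proof.* The matrix $y-H(\Xi)$ is positive definite if and only if $s_1<y$ and
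$$y+\sqrt{\sigma_n}\,\Xi-\sum_k\left(\frac{\xi_k^+(\xi_k^+)^*}{y-s_k}+\frac{\xi_k^-(\xi_k^-)^*}{y+s_k}\right)>0.\tag{3.3}$$

Put $\eta_k=C^{-1/2}\xi_k^+$. By Lemma 2.2, the pair $(\lambda,\eta)$ has the law used in section 3.1. Since
$$\frac1{y-s}=\frac{2y}{t-s^2}-\frac1{y+s},$$
the sum in (3.3) equals $2yC^{1/2}SC^{1/2}-R$, where
$$R=\sum_k\frac{\xi_k^+(\xi_k^+)^*-\xi_k^-(\xi_k^-)^*}{y+s_k}.$$
So (3.3) is equivalent to $S<\frac12I+W_n/\sigma_n$, with
$$W_n=D+C^{-1/2}\left(\frac{\sigma_n^{3/2}}{2y}\,\Xi+\frac{\sigma_n}{2y}\,R\right)C^{-1/2}.$$

Given $H_1$, the terms of $R$ are independent and centered, by Lemma 2.2. Hence $\mathbb E\|R\|^2=O(n/y^2)=O(1)$. We also have
$$C\to I,\qquad\frac{\sigma_n^{3/2}}{2y}=\frac{2\sqrt n}y\to1,\qquad\frac{\sigma_n}y=O(n^{-1/6}).$$
Therefore $W_n\to D+\Xi$ in probability.

The matrix $W_n$ is not independent of $S$, but the event in question is monotone in $W_n$. So for every $\rho>0$,
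$$Q_n(D+\Xi-\rho I)-o(1)\le\mathbb P\big(\lambda_{\max}(H(\Xi))<y\big)\le Q_n(D+\Xi+\rho I)+o(1).$$
Apply Lemma 3.1, let $\rho\to0$, and use the continuity of $F_\beta$. ∎

### 3.3 Averaging over the corner block

By (2.1) and (2.2),
$$\mathbb P(\chi_n<x)=\mathbb E\,\mathbb P\big(\lambda_{\max}(H(\Xi))<y\mid\Xi\big).\tag{3.4}$$
The matrix $\Xi$ is independent of $Y$ and $H_1$, and its law does not depend on $n$. Proposition 3.2 and bounded convergence give (1.1). This proves Theorem 1.1. ∎

## 4 Proof of theorem 1.2

Here $d=2$. The space $\mathfrak p$ consists of the matrices $\Xi(\xi)$, $\xi\in\mathbb C$, whose upper right entry is $\xi$ if $\beta=2$ and $\xi\mathbf j$ if $\beta=4$. When $|\xi|^2=s$, the eigenvalues of $D+\Xi(\xi)$ are
$$\frac{w_1+w_2}2\pm\sqrt{\frac{(w_1-w_2)^2}4+s}.\tag{4.1}$$

Let $f(s;w_1,w_2)$ be the value of $F_\beta(x;\cdot)$ at these eigenvalues. Let $p_n(s;w_1,w_2)$ be the probability in Proposition 3.2, averaged over the circle $|\xi|^2=s$. Then $p_n\to f$ pointwise.

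### 4.1 An exact identity

Let $\kappa=\beta(w_1+w_2)/2>0$. Two variables are then exponential with rate $\kappa$:

* the rescaled corner weight $\chi_n-\chi_n^\circ$, which is independent of $\chi_n^\circ$;
* the variable $|\xi|^2$ under the Gaussian law of Theorem 1.1.

Dividing (3.4) by $\kappa$ gives
$$\int_0^\infty e^{-\kappa u}\,\mathbb P\big(\chi_n^\circ(w_1,w_2)<x-u\big)\,du=\int_0^\infty e^{-\kappa s}\,p_n(s;w_1,w_2)\,ds.\tag{4.2}$$

For fixed $n$, both integrands vanish beyond $t/\sigma_n$. On the left this is because passage times are nonnegative. On the right it is because $\lambda_{\max}(H(\Xi(\xi)))\ge\sqrt{\sigma_n s}$.

Both integrands are continuous in $(w_1,w_2)$, so we may let $w_1+w_2\downarrow0$. This gives
$$U_n(x):=\mathbb E\big(x-\chi_n^\circ(w,-w)\big)_+=\int_0^\infty p_n(s;w,-w)\,ds.\tag{4.3}$$

By (4.1), the right side of (1.2) equals $U(x):=\int_0^\infty f(s;w,-w)\,ds$. Fatou's lemma gives
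$$\liminf_nU_n(x)\ge U(x).\tag{4.4}$$

### 4.2 Two tail bounds

The passage time with the corner removed is at least the passage time through the sites of rate 1. By Proposition 2.1 with no sources, $\chi_n^\circ$ therefore dominates $(\lambda_1-4n)/\sigma_n$ in law, where $\lambda$ has density (2.3).

In turn, $\lambda_1$ dominates the largest eigenvalue of a white Wishart matrix formed from an $n\times(n-1)$ data matrix. For $\beta=2$ this follows from interlacing, and for $\beta=4$ from (3.2). The lower tail bound of Ledoux and Rider [19, Theorem 2] then gives
$$\mathbb P(\chi_n^\circ\le-u)\le c_1e^{-c_2u^3}\qquad(u\ge0),\tag{4.5}$$
with constants that do not depend on $n$, $w_1$ or $w_2$.

Next suppose that $W$ has a unit eigenvector $v$ with eigenvalue $-m<0$. Use the trial function $\sqrt{2m}\,e^{-m\tau}v$ in the variational problem for $\Lambda_0$. It gives
$$\Lambda_0\le-m^2+\frac{1}{m}+G,$$
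where $G$ is a centered Gaussian with variance $O(m)$. So for fixed $x$ and large $m$,
$$F_\beta(x;W)\le e^{-cm^3}.\tag{4.6}$$

### 4.3 The upper bound

Let $0<\epsilon\le1$ and $\kappa=\beta\epsilon/2$. Larger rates give smaller weights, so
$$U_n(x)\le\mathbb E\big(x-\chi_n^\circ(w+\epsilon,-w)\big)_+.$$

For $v\ge0$ we have $v\le\kappa^{-1}(1-e^{-\kappa v})+\kappa v^2/2$. Apply this with $v=(x-\chi_n^\circ(w+\epsilon,-w))_+$. The mean of the first term is the left side of (4.2). The mean of $v^2$ is bounded uniformly in $n$ and $\epsilon$, by (4.5). Dominated convergence in (4.2) now gives
$$\limsup_nU_n(x)\le\int_0^\infty e^{-\kappa s}f(s;w+\epsilon,-w)\,ds+O(\epsilon).$$

By (4.1) and (4.6), the integrand has an integrable bound that does not depend on $\epsilon$. Letting $\epsilon\to0$ and using (4.4), we obtain $U_n(x)\to U(x)$ for every $x$.

### 4.4 Convergence in law and log-concavity

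Each $U_n$ is convex, and its right derivative is the distribution function of $\chi_n^\circ(w,-w)$. These distribution functions therefore converge to $U'$ wherever $U$ is differentiable. By (4.5), $U(-\infty)=0$.

It remains to show that no mass escapes to $+\infty$. In both stationary models the horizontal and vertical increments of the passage time are exponential with rates $\frac12\pm w/\sigma_n$. This is proved in [5] for $\beta=2$. For $\beta=4$ it follows from [7] and Lemma 2.3. Summing the increments gives
$$\mathbb E\,\frac2\beta L=\frac{4n}{1-4w^2/\sigma_n^2},\qquad\text{so}\qquad\mathbb E\,\chi_n^\circ(w,-w)\to w^2.$$
By Jensen's inequality, $U(x)\ge x-w^2$. Since $U'\le1$, this forces $U'(+\infty)=1$. This proves the convergence in law and (1.2).

For log-concavity we use a second description of $F_\beta$. By [9, Theorem 1.2], $F_\beta(x;W)$ is the limit of
$$\mathbb P\Big(\lambda_{\max}\big(A+\sqrt n\,(I-n^{-1/3}W)\oplus0\big)\le2\sqrt n+n^{-1/6}x\Big),$$
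where $A$ is drawn from the $n\times n$ Gaussian ensemble over $\mathbb F$. The event defines a convex set of triples $(A,x,W)$. By Prékopa's theorem [21], the probability is log-concave in $(x,W)$, and so is its limit. Finally,
$$U_\beta(x;w)=\frac1\pi\int_{\mathbb C}F_\beta\big(x;\operatorname{diag}(w,-w)+\Xi(\xi)\big)\,d^2\xi ,$$
and a second application of Prékopa's theorem finishes the proof. ∎

## 5 Proof of theorem 1.3

### 5.1 A Radon transform

A quaternionic Hermitian matrix is uniquely a sum $E+z\mathbf j$, with $E$ complex Hermitian and $z$ complex antisymmetric. The two summands are orthogonal. For an $Sp(r)$-invariant function $G$, put
$$\mathcal RG(E)=\int G(E+z\mathbf j)\prod_{i<j}d^2z_{ij}.$$
This function is $U(r)$-invariant. We regard both $G$ and $\mathcal RG$ as symmetric functions of $r$ eigenvalues. Let $\ell=\binom r2$.

**Lemma 5.1.** *If $G$ is an invariant Schwartz function, then $G=\pi^{-\ell}\,\mathcal D\mathcal RG$.*

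*Proof.* Let
$$J_{\beta/2}(w,v)=\int e^{\operatorname{Tr}(wVvV^*)}\,dV,$$
where the integral is over the unitary group of $\mathbb F^r$ and $w,v$ are diagonal. These are Dunkl's Bessel functions of multiplicity $\beta/2$ [23]. They satisfy Opdam's shift relation [24],
$$\mathcal D_wJ_1(w,v)=c\,\Delta(v)^2J_2(w,v),\qquad c\ne0.\tag{5.1}$$

The Fourier transform of $\mathcal RG$ is the restriction of the Fourier transform $\hat G$ to complex Hermitian matrices. Fourier inversion and Weyl's integration formula therefore give
$$\mathcal RG(w)=c'\!\int\hat G(v)J_1(w,iv)\Delta(v)^2dv,\qquad G(w)=c''\!\int\hat G(v)J_2(w,iv)\Delta(v)^4dv.$$
By (5.1), $\mathcal D\mathcal RG$ is a fixed multiple of $G$.

To find the constant, take $G=e^{-\operatorname{Tr}W^2/2}$. Then $\mathcal RG=\pi^\ell e^{-|w|^2/2}$. The function
$$e^{|w|^2/2}\prod_{i<j}(T_j-T_i)\,e^{-|w|^2/2}$$
is an antisymmetric polynomial whose term of highest degree is $\Delta(w)$, so it equals $\Delta(w)$. Hence $\mathcal D\mathcal RG=\pi^\ell G$. ∎

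### 5.2 The cubic weight

Fix $x$ and put
$$G(W)=F_4(x;W)\,e^{-\frac23\operatorname{Tr}W^3}.$$
Conjugation by the complex unit $i$ fixes $D$ and changes the sign of $z\mathbf j$. So the terms of $\operatorname{Tr}(D+z\mathbf j)^3$ that are odd in $z$ vanish, and
$$\operatorname{Tr}(D+z\mathbf j)^3=\sum_iw_i^3+3\sum_{i<j}(w_i+w_j)|z_{ij}|^2.\tag{5.2}$$
The cubic weight thus restricts to a multiple of the Gaussian weight of Theorem 1.1. For $w\in\Omega$, formula (1.1) can be written
$$\mathcal RG(w)=\frac{\pi^\ell\,e^{-\frac23\sum w_i^3}\,\Phi_4(x;w)}{\prod_{i<j}2(w_i+w_j)}.\tag{5.3}$$

Choose smooth, invariant, compactly supported functions $0\le h_k\le1$ that converge locally uniformly to $F_4(x;\cdot)$. Put $G_k=h_ke^{-\frac23\operatorname{Tr}W^3}$.

Lemma 5.1 applies to each $G_k$. By (5.2) and dominated convergence, $\mathcal RG_k\to\mathcal RG$ locally uniformly on $\Omega$. Since $\mathcal D$ is a differential operator with smooth coefficients on $\Omega$, we conclude that $G=\pi^{-\ell}\mathcal D\mathcal RG$ as distributions there. Substituting (5.3) gives (1.4). ∎

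## 6 What remains for real variables

For quaternion variables, the spiked laws and the half-space laws both have $r$ parameters, and Theorem 1.3 recovers the former from the latter on $\Omega$.

For real variables, the point-to-line law has $r$ parameters, while the spiked law in (1.1) has $2r$. Theorem 1.1 identifies Gaussian averages of the real laws. We have not recovered an individual real law from them.

The right side of (1.2) also makes sense for $\beta=1$. We do not know whether it is then the integral of a distribution function. If it is, that distribution would be a real counterpart of the Baik–Rains law.
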